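\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the monotonicity of exclusion sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In~\cite{bgs2013}, Broman, Garban and Steif asked whether, among symmetric exclusion processes that update each vertex at rate at most one, the process on the complete graph makes Boolean functions the most sensitive and the least stable. Forsstr\"om proved this in~\cite{f2016} by analysing the eigenvectors of that process. We give a short proof in which no eigenvector or eigenvalue is computed. It shows that the complete graph decorrelates every function by time \( 4t \) at least as much as any other graph does by time \( t \).
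\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of \emph{noise sensitivity}, which began with~\cite{bks1999}, asks how much a Boolean function remembers of its value after a small proportion of its bits have been resampled. In~\cite{bgs2013}, resampling was replaced by moving the bits along the edges of a graph. The answer then depends on the graph, and two theorems describing this dependence were proved in~\cite{f2016}. This paper gives simpler proofs of them.

The dynamics is as follows. Let \( G \) be a finite simple graph and let \( \alpha > 0 \). We think of \( x \in \{0,1\}^{V(G)} \) as a coloring of the vertices with two colors. In the \emph{symmetric exclusion process} \( (X_t)_{t \geq 0} \) with respect to \( (G,\alpha) \), the edges ring at the times of independent Poisson processes of rate \( \alpha \), and the endpoints of a ringing edge exchange colors. We take \( X_0 \) to be uniform on \( \{0,1\}^{V(G)} \). Exchanges preserve this distribution, so the process is stationary.

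In the next two definitions, which go back to~\cite{bgs2013}, \( X^{(n)} \) is the process with respect to \( (G_n,\alpha_n) \), and \( f_n \colon \{0,1\}^{V(G_n)} \to \{0,1\} \).

\begin{definition}
We call \( (f_n)_{n \geq 1} \) \emph{exclusion sensitive} (XS) with respect to \( (G_n,\alpha_n)_{n \geq 1} \) if
\[
\lim_{n \to \infty} \Cov \bigl( f_n(X_0^{(n)}), f_n(X_1^{(n)}) \bigr) = 0.
\]
\end{definition}

\begin{definition}
We call \( (f_n)_{n \geq 1} \) \emph{exclusion stable} (XStable) with respect to \( (G_n,\alpha_n)_{n \geq 1} \) if
\[
\lim_{\varepsilon \to 0} \limsup_{n \to \infty} P \bigl( f_n(X_0^{(n)}) \neq f_n(X_\varepsilon^{(n)}) \bigr) = 0.
\]
\end{definition}

Write \( K_V \) for the complete graph on a set \( V \). The following theorem answers Question~1.11 in~\cite{bgs2013} and is the main result of~\cite{f2016}, where it appears as Theorem~1.3. The graphs there are connected, an assumption we will not need.

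\begin{theorem}\label{theorem: main}
For \( n \geq 1 \), let \( G_n \) be a graph on a finite set \( V_n \), let \( \alpha_n > 0 \) satisfy \( \alpha_n \deg v \leq 1 \) for all \( v \in V_n \), and let \( f_n \colon \{0,1\}^{V_n} \to \{0,1\} \).
\begin{enumerate}
\item[(i)] If \( (f_n) \) is XS with respect to \( (G_n,\alpha_n) \), then it is XS with respect to \( (K_{V_n}, 1/|V_n|) \).
\item[(ii)] If \( (f_n) \) is XStable with respect to \( (K_{V_n}, 1/|V_n|) \), then it is XStable with respect to \( (G_n,\alpha_n) \).
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in~\cite{f2016}. It first characterizes sensitivity and stability in spectral terms. It then uses operators that add or remove a particle to determine, by induction on the number of particles, the eigenspaces for the complete graph. Finally, it shows that the low eigenspaces for the complete graph lie in the span of the low eigenspaces for \( G_n \).

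We replace all of these steps by one inequality. If \( X \) and \( Y \) are the processes with respect to \( (G_n,\alpha_n) \) and \( (K_{V_n},1/|V_n|) \), then for every \( f \) and every \( t \geq 0 \),
\begin{equation}\label{equation: main inequality}
\Cov \bigl( f(Y_0), f(Y_{4t}) \bigr) \leq \Cov \bigl( f(X_0), f(X_t) \bigr).
\end{equation}
To prove it, we compare the two generators by routing each edge of \( G_n \) through a uniformly chosen vertex, and we then observe that the generators commute. Beyond elementary inequalities, we use only that commuting symmetric matrices have a common orthonormal basis of eigenvectors.

Both devices are known from the study of mixing times. Comparing exclusion processes along paths goes back to~\cite{q1992, dsc1993}. The closest work in method is~\cite{ak2020}, where an inequality between generators is exponentiated using the same commutation. In these papers the aim is to bound the Dirichlet form of a given graph from \emph{below} by that of the complete graph. Our observation is that the much easier bound from \emph{above} is all that Theorem~\ref{theorem: main} requires. We also mention~\cite{ag2026}, where implications in the opposite direction are obtained for the interchange process, with time measured in units of the relaxation time.

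Comparing generators also gives a short proof of the second theorem of~\cite{f2016} (Theorem~1.5 there), which concerns adding edges without changing the rate. Here too, no connectivity is needed.

\begin{theorem}\label{theorem: equal rates}
For \( n \geq 1 \), let \( G_n' \) and \( G_n \) be graphs on the same finite set \( V_n \) with \( E(G_n') \subseteq E(G_n) \), let \( \alpha_n > 0 \), and let \( f_n \colon \{0,1\}^{V_n} \to \{0,1\} \).
\begin{enumerate}
\item[(i)] If \( (f_n) \) is XS with respect to \( (G_n',\alpha_n) \), then it is XS with respect to \( (G_n,\alpha_n) \).
\item[(ii)] If \( (f_n) \) is XStable with respect to \( (G_n,\alpha_n) \), then it is XStable with respect to \( (G_n',\alpha_n) \).
\end{enumerate}
\end{theorem}

Section~\ref{section: notation} fixes notation, and Section~\ref{section: generators} compares the two generators. Theorem~\ref{theorem: main} is deduced in Section~\ref{section: main proof}. Section~\ref{section: equal rates}, which relies only on Section~\ref{section: notation}, contains the proof of Theorem~\ref{theorem: equal rates}.

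\section{A spectral formula for the covariance}\label{section: notation}

All our estimates hold for each \( n \) separately, so we drop the index. Let \( G \) be a graph on a set \( V \) of \( N \) vertices, and let \( X \) be the process with respect to \( (G,\alpha) \). For real functions on \( \{0,1\}^V \), put \( \langle g,h \rangle \coloneqq 2^{-N} \sum_x g(x)h(x) \).

For \( u,v \in V \), let \( x^{uv} \) be \( x \) with the colors at \( u \) and \( v \) exchanged, and let \( T_{uv}g(x) \coloneqq g(x^{uv}) \). In particular, \( T_{uu} = I \). Each \( T_{uv} \) is symmetric and satisfies \( T_{uv}^2 = I \), so
\begin{equation}\label{equation: D}
D_{uv}(g) \coloneqq \langle g, (I - T_{uv}) g \rangle = 2^{-N-1} \sum_x \bigl( g(x) - g(x^{uv}) \bigr)^2 \geq 0.
\end{equation}
The generator of \( X \) is \( -L_G \), where
\begin{equation}\label{equation: L}
L_G \coloneqq \alpha \sum_{\{u,v\} \in E(G)} (I - T_{uv}),
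\qquad \text{so that} \qquad
\langle g, L_G g \rangle = \alpha \sum_{\{u,v\} \in E(G)} D_{uv}(g).
\end{equation}
Thus \( L_G \) is symmetric and positive semidefinite.

Fix \( f \colon \{0,1\}^V \to \mathbb{R} \) and put \( \bar f \coloneqq f - \E[f(X_0)] \). Let \( \{\psi_i\} \) be any orthonormal basis of eigenvectors of \( L_G \), with eigenvalues \( \lambda_i \geq 0 \), and put \( p_i \coloneqq \langle \bar f, \psi_i \rangle^2 \). Then
\begin{equation}\label{equation: covariance}
C_G(t) \coloneqq \Cov \bigl( f(X_0), f(X_t) \bigr) = \langle \bar f, e^{-tL_G} \bar f \rangle = \sum_i p_i e^{-t\lambda_i} \geq 0.
\end{equation}
The value \( C_G(0) = \sum_i p_i = \Var f \) does not depend on the graph or the rate. If \( f \) takes values in \( \{0,1\} \), then \( \Var f \leq 1 \), and by stationarity
\begin{equation}\label{equation: disagreement}
P \bigl( f(X_0) \neq f(X_t) \bigr) = \E \bigl[ (f(X_0) - f(X_t))^2 \bigr] = 2 \bigl( \Var f - C_G(t) \bigr).
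\end{equation}

We write \( L_K \) and \( C_K \) for the same objects defined from \( (K_V, 1/N) \), and \( Y \) for the corresponding process.

\section{Comparison of generators}\label{section: generators}

We begin with a triangle inequality for the quantities \( D_{uv} \). It is a three-vertex case of the octopus inequality of~\cite{clr2010}, and inequalities of this kind are used for influences on a slice of the hypercube in~\cite{w2014, filmus2016}. With two colors, it can be checked directly.

\begin{lemma}\label{lemma: triangle}
For all \( g \colon \{0,1\}^V \to \mathbb{R} \) and all \( u,v,w \in V \),
\[
D_{uv}(g) \leq 2 D_{uw}(g) + 2 D_{vw}(g).
\]
\end{lemma}

\begin{proof}
If two of the vertices coincide, this is clear from~\eqref{equation: D}, so assume that they are distinct. A configuration in which \( u \), \( v \) and \( w \) have the same color contributes nothing to the sums in~\eqref{equation: D}. In any other configuration, one of the three vertices differs in color from the other two. Under permutations of \( u,v,w \), these configurations therefore fall into orbits \( \{ x_u, x_v, x_w \} \) of size three, where the index is the position of the odd color.

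Exchanging the colors at \( u \) and \( v \) swaps \( x_u \) with \( x_v \) and fixes \( x_w \), and likewise for the other two pairs. So if \( a,b,c \) are the values of \( g \) at \( x_u, x_v, x_w \), then the orbit contributes \( (a-b)^2 \), \( (a-c)^2 \) and \( (b-c)^2 \) to \( 2^N D_{uv}(g) \), \( 2^N D_{uw}(g) \) and \( 2^N D_{vw}(g) \) respectively. Now sum the inequality \( (a-b)^2 \leq 2(a-c)^2 + 2(b-c)^2 \) over the orbits.
\end{proof}

Averaging over the third vertex turns a sum over the edges of \( G \) into a sum over all pairs.

\begin{lemma}\label{lemma: comparison}
If \( \alpha \deg v \leq 1 \) for all \( v \in V \), then \( \langle g, L_G g \rangle \leq 4 \langle g, L_K g \rangle \) for all \( g \colon \{0,1\}^V \to \mathbb{R} \).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma: triangle} to each term in~\eqref{equation: L} and average over \( w \in V \). This gives
\begin{align*}
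\langle g, L_G g \rangle
&\leq \frac{2\alpha}{N} \sum_{w \in V} \sum_{\{u,v\} \in E(G)} \bigl( D_{uw}(g) + D_{vw}(g) \bigr) \\
&= \frac{2}{N} \sum_{w \in V} \sum_{u \in V} (\alpha \deg u) \, D_{uw}(g)
\leq \frac{2}{N} \sum_{w \in V} \sum_{u \in V} D_{uw}(g)
= 4 \langle g, L_K g \rangle,
\end{align*}
since \( D_{ww}(g) = 0 \) and the last double sum counts each edge of \( K_V \) twice.
\end{proof}

\section{A proof of Theorem~\ref{theorem: main}}\label{section: main proof}

An inequality between symmetric matrices need not pass to their exponentials, but it does when the matrices commute. This is how we obtain~\eqref{equation: main inequality}.

\begin{proposition}\label{proposition: covariance}
If \( \alpha \deg v \leq 1 \) for all \( v \in V \), then \( C_K(4t) \leq C_G(t) \) for all \( f \colon \{0,1\}^V \to \mathbb{R} \) and all \( t \geq 0 \).
\end{proposition}

\begin{proof}
If \( \tau \) is the transposition of \( u \) and \( v \), then \( T_{uv} T_{yz} T_{uv} = T_{\tau(y)\tau(z)} \) for all \( y,z \in V \). Conjugation by \( T_{uv} \) therefore only permutes the terms of \( L_K \). Hence \( L_K \) commutes with every \( T_{uv} \), and so with \( L_G \). Both operators are symmetric, so there is an orthonormal basis \( \{\psi_i\} \) with \( L_G \psi_i = \lambda_i \psi_i \) and \( L_K \psi_i = \mu_i \psi_i \). Taking \( g = \psi_i \) in Lemma~\ref{lemma: comparison} gives \( \lambda_i \leq 4\mu_i \). Using this basis in~\eqref{equation: covariance} for both processes, we get
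\[
C_K(4t) = \sum_i p_i e^{-4t\mu_i} \leq \sum_i p_i e^{-t\lambda_i} = C_G(t). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Take \( (G,\alpha,f) = (G_n,\alpha_n,f_n) \). By Proposition~\ref{proposition: covariance}, H\"older's inequality and the bound \( \sum_i p_i \leq 1 \),
\[
0 \leq C_K(1) \leq C_G(1/4) = \sum_i p_i^{3/4} \bigl( p_i e^{-\lambda_i} \bigr)^{1/4} \leq C_G(1)^{1/4}.
\]
Letting \( n \to \infty \) proves (i). By Proposition~\ref{proposition: covariance} and~\eqref{equation: disagreement},
\[
P \bigl( f(X_0) \neq f(X_\varepsilon) \bigr) \leq P \bigl( f(Y_0) \neq f(Y_{4\varepsilon}) \bigr).
\]
Taking the limit superior in \( n \) and then letting \( \varepsilon \to 0 \) proves (ii).
\end{proof}

\begin{remark}
The edges may have different rates \( \alpha_{uv} \geq 0 \), provided that \( \sum_v \alpha_{uv} \leq 1 \) for every \( u \). This sum then takes the place of \( \alpha \deg u \) in the proof of Lemma~\ref{lemma: comparison}, and the rest of the argument is the same.
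\end{remark}

\section{Adding edges at a fixed rate}\label{section: equal rates}

Now let \( G' \) and \( G \) be graphs on \( V \) with \( E(G') \subseteq E(G) \), both with rate \( \alpha \). Their generators need not commute, so we compare resolvents instead of exponentials. With the notation of~\eqref{equation: covariance}, put
\[
R_G(t) \coloneqq \langle \bar f, (I + tL_G)^{-1} \bar f \rangle = \sum_i \frac{p_i}{1 + t\lambda_i}.
\]
The second inequality in the next lemma is the classical fact that inversion reverses the order of positive definite matrices. It is a standard tool for comparing asymptotic variances of Markov chains (see e.g.~\cite{al2021}), and we include its proof.

\begin{lemma}\label{lemma: resolvent}
For all \( t \geq 0 \), we have \( C_G(t) \leq R_G(t) \leq R_{G'}(t) \).
\end{lemma}

\begin{proof}
The first inequality holds because \( e^{-s} \leq 1/(1+s) \) for \( s \geq 0 \). For the second, we have
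\[
R_G(t) = \max_g \bigl( 2 \langle \bar f, g \rangle - \langle g,g \rangle - t \langle g, L_G g \rangle \bigr),
\]
as is seen by expanding \( g \) in the basis \( \{\psi_i\} \) and maximizing over each coefficient separately. The same formula holds for \( G' \), and \( \langle g, L_{G'} g \rangle \leq \langle g, L_G g \rangle \) by~\eqref{equation: D} and~\eqref{equation: L}.
\end{proof}

It remains to pass from \( R_{G'} \) back to \( C_{G'} \), which we do term by term.

\begin{proof}[Proof of Theorem~\ref{theorem: equal rates}]
Take \( (G',G,\alpha,f) = (G_n',G_n,\alpha_n,f_n) \). For \( k > 0 \) and \( s \geq 0 \), considering the cases \( s \leq k \) and \( s > k \) shows that \( 1/(1+s) \leq e^{k-s} + 1/k \). Together with Lemma~\ref{lemma: resolvent}, this gives
\[
0 \leq C_G(1) \leq R_{G'}(1) \leq e^k C_{G'}(1) + 1/k.
\]
Letting \( n \to \infty \) and then \( k \to \infty \) proves (i).

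For \( s \geq 0 \) we also have \( 1 - e^{-s} \leq \min(1,s) \leq 2\bigl(1 - 1/(1+s)\bigr) \). Hence, again by Lemma~\ref{lemma: resolvent},
\[
\Var f - C_{G'}(\varepsilon) \leq 2 \bigl( \Var f - R_{G'}(\varepsilon) \bigr) \leq 2 \bigl( \Var f - C_G(\varepsilon) \bigr).
\]
By~\eqref{equation: disagreement}, the probability that \( f \) takes different values at times \( 0 \) and \( \varepsilon \) is thus at most twice as large for \( G' \) as for \( G \). This proves (ii).
\end{proof}

\begin{remark}
The only relation between the two processes that we used is \( \langle g, L_{G'} g \rangle \leq \langle g, L_G g \rangle \). The proof therefore applies to any edge rates with \( 0 \leq \alpha'_{uv} \leq \alpha_{uv} \), which covers the extensions in the two closing remarks of~\cite{f2016}.
\end{remark}

\end{document}
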